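\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{\bf A Short Proof of the Uniform Controllability of the Inviscid and
Viscous Burgers-$\alpha$ Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ara\'ujo, Fern\'andez-Cara and Souza proved that three scalar controls, bounded
independently of $\alpha$, steer the inviscid Burgers-$\alpha$ system between any
two $C^1$ states, and the viscous system from any bounded state to any constant, in
any positive time. We give short, self-contained proofs of both theorems. The
inviscid one follows from a single contraction, valid for data of any size. For the
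viscous one, an explicit barrier makes the state small, and null controls of the
heat equation, applied on shrinking time intervals, bring it to rest. This argument
needs no smoothing stage, no inviscid approximation and no Carleman estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $L>0$ and $T>0$. We write $\|\cdot\|_r$ for $L^r$ norms and abbreviate
$L^2(I;H^1(0,L))$ to $L^2(H^1)$, and so on, when the time interval $I$ is clear. The
$C^1$ norm of a function is the largest of the uniform norms of the function and of
its first derivatives. For $\alpha>0$, we study the inviscid Burgers-$\alpha$ system
\begin{equation}\label{inviscid}
\left\{
\begin{array}{lll}
y_t+zy_x=p(t),\quad z-\alpha^2z_{xx}=y &\mbox{in}&(0,T)\times(0,L),\\
z(\cdot,0)=y(\cdot,0)=v_l,\quad z(\cdot,L)=y(\cdot,L)=v_r&\mbox{in}&(0,T),\\
y(0,\cdot)=y_0&\mbox{in}&(0,L)
\end{array}
\right.
\end{equation}
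and its viscous counterpart
\begin{equation}\label{viscous}
\left\{
\begin{array}{lll}
y_t-y_{xx}+zy_x=p(t),\quad z-\alpha^2z_{xx}=y &\mbox{in}&(0,T)\times(0,L),\\
z(\cdot,0)=y(\cdot,0)=v_l,\quad z(\cdot,L)=y(\cdot,L)=v_r&\mbox{in}&(0,T),\\
y(0,\cdot)=y_0&\mbox{in}&(0,L).
\end{array}
\right.
\end{equation}
The state is $(y,z)$ and the control is $(p,v_l,v_r)$. In both systems $y$ is carried
by a filtered copy of itself, as in the Leray-$\alpha$ model of turbulence; see
\cite{bhat,Holm}. Setting $\alpha=0$ gives back the Burgers equation, which is why one
looks for bounds that do not depend on $\alpha$.

Our purpose is to give simpler proofs of the two main results of Ara\'ujo,
Fern\'andez-Cara and Souza \cite[Theorems 1 and 2]{AFS}. We prove them in the
following form:

\begin{thm}\label{thm1}
Let $y_0,y_T\in C^1([0,L])$. There are $p\in C^\infty([0,T])$ and $C>0$ with the
following property. For every $\alpha>0$, one can find $v_l,v_r\in C^1([0,T])$ and a
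solution $(y,z)\in C^1([0,T]\times[0,L];\R^2)$ to \eqref{inviscid} such that
\[
y(T,\cdot)=y_T\qquad\mbox{and}\qquad
\|y\|_{C^1}+\|z\|_{C^1}+\|v_l\|_{C^1}+\|v_r\|_{C^1}\le C.
\]
\end{thm}

\begin{thm}\label{thm2}
Let $y_0\in L^\infty(0,L)$ and $N\in\R$. There are $p\in C^\infty([0,T])$ and $C>0$
with the following property. For every $\alpha>0$, one can find
$v_l,v_r\in C^1([0,T])$ and a solution to \eqref{viscous} with
$y,z\in L^2(H^1)\cap L^\infty(L^\infty)$ such that
\[
y(T,\cdot)=z(T,\cdot)=N\qquad\mbox{and}\qquad\|v_l\|_{C^1}+\|v_r\|_{C^1}\le C.
\]
If $y_0\in H^1_0(0,L)$, then in addition $y,z\in L^2(H^2)\cap H^1(L^2)$. In both cases,
the norms of $y$ and $z$ in the indicated spaces are at most $C$.
\end{thm}

\begin{remark}
In \cite{AFS}, the force $p$ is only asked to be continuous, and the boundary controls
of Theorem~\ref{thm2} are bounded in $H^{3/4}(0,T)$. Since
$C^1([0,T])\hookrightarrow H^{3/4}(0,T)$, the statements above contain the original
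ones.
\end{remark}

As in \cite{AFS}, we write $y=\lambda(t)+u$ with $p=\lambda'$, so that $u$ feels an extra
drift $\lambda(t)$ of our choice. The proofs then differ as follows:
\begin{itemize}
\item \emph{The inviscid system.} In \cite{AFS}, small data are treated first, by
extending a fixed-point map and showing that a high iterate contracts; large data
are then reached by scaling. We keep the underlying mechanism, transport out of the
domain along characteristics. We observe that, on a short time interval independent
of $\lambda$ and $\alpha$, the map itself is a contraction for data of any size.

\item \emph{Making the viscous state small.} In \cite{AFS}, this takes a parabolic
bootstrap up to $C^2$, a $C^2$ version of the inviscid result and an estimate of a
viscous corrector. We replace all three by one exponential supersolution
(Proposition~\ref{barrier}). In particular, Theorem~\ref{thm2} no longer depends on
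the inviscid theory.

\item \emph{Reaching the target exactly.} In \cite{AFS}, this takes a further
fixed-point argument on a larger interval, built on the Carleman-based null
controllability of parabolic equations with a bounded drift. We only control the heat
equation, by a power series. The nonlinear term leaves a quadratic error, which is
removed by repeating the step (Proposition~\ref{step}).
\end{itemize}

Several earlier works supply the ideas that we combine. The use of $\lambda$ is an
instance of Coron's return method \cite{Coron}, applied to the Burgers equation with
three controls by Chapouly \cite{Chapouly}. For that equation, Coron and Xiang
\cite{CX} use the transport term to damp the viscous solution directly. Related
arguments with exponential weights or comparison functions appear in
\cite{CG,Marbach,Robin}. The null controllability of the one-dimensional heat equation
is classical \cite{FR}. Lemma~\ref{heat} is the flatness construction of Martin, Rosier
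and Rouchon \cite{MRR}, which descends from \cite{Jones,Littman}; we reprove it with a
bound on the cost. The iteration of linear controls with quadratic errors follows
Alabau-Boussouira, Cannarsa and Urbani \cite{ACU}. It is close to the method of
\cite{LTT}; see the notes \cite{MarbachNotes}, which include the local null
controllability of the classical Burgers equation. For the viscous Burgers-$\alpha$
system, uniform local null controllability was obtained in \cite{Araruna}. No
controllability result is quoted in the proofs below.

Section~\ref{sec:prelim} collects what we need about the filter and about parabolic
equations. Theorem~\ref{thm1} is proved in Section~\ref{sec:inviscid} and
Theorem~\ref{thm2} in Section~\ref{sec:viscous}. Section~\ref{sec:comments} contains two
closing comments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and classical results}

For $w\in C^0([0,L])$, let $Fw$ be the solution $z$ to $z-\alpha^2z''=w$ that agrees
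with $w$ at $0$ and $L$. For fixed $\alpha$, the operator $F$ is linear and bounded from
$C^0([0,L])$ to $C^2([0,L])$, and it fixes constants. If $\ell$ is the affine function
that agrees with $w$ at $0$ and $L$, then
\begin{equation}\label{FJ}
Fw=\ell+J(w-\ell),
\end{equation}
where $J$ multiplies the $n$-th sine coefficient by $(1+\alpha^2\mu_n^2)^{-1}$ and
$\mu_n:=n\pi/L$. Thus $J$ has norm at most $1$ on $L^2$, on $H^1_0$ and on
$H^2\cap H^1_0$. On functions of $(t,x)$, both operators act in $x$.

Extend $w-\ell$ to an odd $2L$-periodic function and add $\ell$ back. This gives a
continuous extension $\widetilde w$ of $w$ to $\R$, with
$|\widetilde w|\le3\|w\|_\infty$ on $[-L,2L]$. When $w$ is Lipschitz, $\widetilde w'$ is
the even $2L$-periodic extension of $w'$. So $\widetilde w$ has the same Lipschitz
constant as $w$, and it is $C^1$ if $w$ is.

\begin{lem}\label{filter}
For every $\alpha>0$, one has $\|Fw\|_\infty\le\|w\|_\infty$ and $\Lip(Fw)\le\Lip(w)$.
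\end{lem}

\begin{proof}
At a maximum point of $z=Fw$ we have $z\le w$: either the point is an endpoint, or
$z''\le0$ there. The same applies to $-w$, and the first bound follows. Next, let
$G(x):=(2\alpha)^{-1}e^{-|x|/\alpha}$, the fundamental solution of
$1-\alpha^2\partial_{xx}$. Convolution with $G$ fixes affine functions and preserves
odd $2L$-periodic functions, which vanish at $0$ and $L$. Hence $Fw=G*\widetilde w$ on
$[0,L]$. The second bound follows because $G\ge0$ and $\int G=1$.
\end{proof}

Now let $I=(s,s+\tau)$ and $Q=I\times(0,L)$. Given $b\in L^\infty(Q)$, $a\in L^2(0,L)$
and $v\in C^1(\bar I)$, set $\ell_v(t,x):=xv(t)/L$ and consider the linear problem
\begin{equation}\label{linear}
u_t-u_{xx}+bu_x=0\ \mbox{ in }Q,\qquad u(\cdot,0)=0,\qquad u(\cdot,L)=v,\qquad
u(s,\cdot)=a.
\end{equation}
By a solution we mean a weak solution with $u-\ell_v\in L^2(H^1_0)\cap H^1(H^{-1})$.
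It belongs to $C^0(\bar I;L^2)$. The following facts are standard:

\begin{prop}\label{classical}
Problem \eqref{linear} has a unique solution $u$. Moreover, with $C$ depending only on
$L$ and on upper bounds for $\tau$ and $\|b\|_\infty$:
\begin{enumerate}
\item[(a)] $\|u\|_{L^2(H^1)}+\|u_t\|_{L^2(H^{-1})}\le C(\|a\|_2+\|v\|_{C^1})$.
\item[(b)] If $a\in H^1_0$ and $v(s)=0$, then
$\|u\|_{L^2(H^2)}+\|u_t\|_{L^2(L^2)}\le C(\|a\|_{H^1}+\|v\|_{C^1})$.
\item[(c)] Let $\phi\in C^2(\bar Q)$ be nonnegative, with
$\phi_t-\phi_{xx}+b\phi_x\ge0$, $\phi(s,\cdot)\ge|a|$ and $\phi(\cdot,L)\ge|v|$. Then
$|u(t,\cdot)|\le\phi(t,\cdot)$ for all $t\in\bar I$.
\item[(d)] If $r\in L^2(H^1_0)\cap H^1(H^{-1})$ satisfies $r_t-r_{xx}=f\in L^2(Q)$ and
$r(s,\cdot)=0$, then $\|r(t,\cdot)\|_\infty\le\sqrt L\,\|f\|_{L^2(Q)}$ for all
$t\in\bar I$.
\end{enumerate}
\end{prop}

Existence, uniqueness and (a) are the energy theory of \cite[Section 7.1.2]{evans},
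applied to $u-\ell_v$. Item (b) is the $L^2$ regularity of the heat equation
\cite[Section 7.1.3]{evans}, with source $-bu_x-\partial_t\ell_v$. For (c), test with
$(\pm u-\phi)^+$ and use Gronwall's lemma. For (d), multiply by $-r_{xx}$ to get
$\|r_x(t,\cdot)\|_2\le\|f\|_{L^2(Q)}$.

Finally, we fix a cut-off function of Gevrey order $3/2$, that is,
$\chi\in C^\infty(\R)$ with
\begin{equation}\label{gevrey}
\chi=1\mbox{ on }(-\infty,\tfrac13],\qquad\chi=0\mbox{ on }[\tfrac23,\infty),\qquad
|\chi^{(j)}|\le C^{j+1}j!^{3/2}\quad\forall j\ge0.
\end{equation}
It is obtained by integrating the bump function of \cite[Theorem 1.3.5]{hormander}
associated with a sequence proportional to $(j+1)^{-3/2}$.

\subsection{Existence for the viscous Burgers-$\alpha$ system}\label{sec:exist}

We will look for solutions to \eqref{viscous} of the form $(y,z)=(\lambda+u,\lambda+Fu)$,
where $\lambda=\lambda(t)$ and
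\begin{equation}\label{nonlinear}
u_t-u_{xx}+(\lambda+Fu)u_x=0\ \mbox{ in }Q,\qquad u(\cdot,0)=0,\qquad u(\cdot,L)=v,
\qquad u(s,\cdot)=a.
\end{equation}

\begin{prop}\label{existence}
Let $\lambda\in C^0(\bar I)$, $v\in C^1(\bar I)$ and $a\in L^\infty(0,L)$, with
$|v|\le m$ and $|a|\le m$. Then \eqref{nonlinear} has a solution such that $|u|\le m$
and $|Fu|\le m$.
\end{prop}

\begin{proof}
Let $K:=\{\zeta\in L^2(Q):|\zeta|\le m\}$, a closed convex set. For $\zeta\in K$, let
$u^\zeta$ solve \eqref{linear} with $b=\lambda+\zeta$. Proposition~\ref{classical}(c) with
$\phi=m$ gives $|u^\zeta|\le m$, so $Fu^\zeta\in K$ by Lemma~\ref{filter}.

By Proposition~\ref{classical}(a) and the Aubin--Lions lemma, the $u^\zeta$ lie in a
compact subset of $L^2(Q)$. If $\zeta_n\to\zeta$ in $K$ and $u^{\zeta_n}\to u$ in $L^2(Q)$,
then (a) gives weak convergence in $L^2(H^1)\cap H^1(H^{-1})$. We can therefore pass to
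the limit in \eqref{linear}, and $u=u^\zeta$ by uniqueness. Hence the map
$\zeta\mapsto Fu^\zeta=\ell_v+J(u^\zeta-\ell_v)$ is continuous from $K$ to $K$, with
relatively compact range. Schauder's theorem provides a fixed point.
\end{proof}

\begin{remark}
The bounded solution is unique, although we do not need this. The difference $w$ of two
solutions $u,\bar u$ satisfies $w_t-w_{xx}+(\lambda+Fu)w_x=-(Jw)\bar u_x$. Hence
$\frac{d}{dt}\|w\|_2^2\le(\|\lambda+Fu\|_\infty^2+L\|\bar u_x\|_2^2)\|w\|_2^2$, and $w=0$.
\end{remark}

\section{Controllability of the inviscid Burgers-$\alpha$ system}\label{sec:inviscid}

We first drive an arbitrary state to zero, and then use time reversal.

\subsection{Global null controllability}

\begin{prop}\label{null}
Theorem~\ref{thm1} holds for $y_T=0$, with $y$, $z$ and $p$ vanishing for $t\ge T/3$.
\end{prop}

\begin{proof}
Write $\|w\|_{1,\infty}:=\max\{\|w\|_\infty,\Lip(w)\}$. Fix
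$\theta\in C_c^\infty(-L,2L)$ equal to $1$ on $[0,L]$ and set $Ew:=\theta\widetilde w$.
This linear extension operator preserves the class $C^1$ and, for some
$\kappa=\kappa(L)$,
\[
\|Ew\|_\infty\le\kappa\|w\|_\infty,\qquad\|Ew\|_{1,\infty}\le\kappa\|w\|_{1,\infty}.
\]
Choose, independently of $\alpha$,
\[
R:=2\kappa\|y_0\|_{C^1}+1,\qquad\tau:=\min\Big\{\frac T3,\frac1{2\kappa R}\Big\},\qquad
\lambda\in C_c^\infty(0,\tau/2)\ \mbox{ with }\int\lambda=2L+1.
\]

\noindent{\bf Step 1: A contraction.} Let $\mathcal B$ be the set of
$w\in C^0([0,\tau]\times[0,L])$ such that $\|w(t,\cdot)\|_{1,\infty}\le R$ for all $t$. It
is complete for the uniform distance. For $w\in\mathcal B$, set $b_w:=\lambda+EFw$. Since
$F$ is bounded from $C^0$ to $C^2$, the functions $b_w$ and $\partial_xb_w$ are continuous
on $[0,\tau]\times\R$. By Lemma~\ref{filter},
\[
|b_w-\lambda|\le\kappa R,\qquad|\partial_xb_w|\le\kappa R,\qquad
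|b_w-b_{\bar w}|\le\kappa\|w-\bar w\|_\infty\qquad\forall\,w,\bar w\in\mathcal B.
\]
Let $A_w(t,x)$ be the value at time $0$ of the solution to $\xi'=b_w(\cdot,\xi)$ with
$\xi(t)=x$. Then $A_w$ is $C^1$, $A_w(0,x)=x$ and $\partial_tA_w+b_w\partial_xA_w=0$. As
$e^{\kappa R\tau}\le2$, Gronwall's lemma gives
\[
|\partial_xA_w|\le2,\qquad|A_w-A_{\bar w}|\le2\kappa\tau\|w-\bar w\|_\infty.
\]
Define $\Gamma w:=(Ey_0)\circ A_w$ on $[0,\tau]\times[0,L]$. Since
$\|Ey_0\|_{1,\infty}\le R/2$, we obtain
\[
\Gamma w\in\mathcal B,\qquad
\|\Gamma w-\Gamma\bar w\|_\infty\le\kappa R\tau\|w-\bar w\|_\infty
\le\tfrac12\|w-\bar w\|_\infty.
\]
So $\Gamma$ has a fixed point $u=(Ey_0)\circ A_u$. This formula shows that $u$ is $C^1$
and that
\[
u_t+(\lambda+Fu)u_x=0\ \mbox{ in }[0,\tau]\times[0,L],\qquad u(0,\cdot)=y_0.
\]
Moreover $|u|\le R$, $|u_x|\le R$ and $|u_t|\le(\|\lambda\|_\infty+R)R$.

\medskip
\noindent{\bf Step 2: Conclusion.} For $t\in[\tau/2,\tau]$ and $x\in[0,L]$,
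\[
A_u(t,x)\le L-(2L+1)+\kappa R\tau<-L,
\]
so $u(t,x)=0$. Extend $u$ by zero up to time $T$. Set $y:=\lambda+u$,
$z:=Fy=\lambda+Fu$ and $p:=\lambda'$, and let $v_l,v_r$ be the boundary values of $y$.
Then \eqref{inviscid} holds, and $\|y\|_{C^1}$ is bounded independently of $\alpha$.
Finally, $z_x$ and $z_t=Fy_t$ are continuous, and $\|z\|_{C^1}\le\|y\|_{C^1}$ by
Lemma~\ref{filter}.
\end{proof}

\subsection{Global exact controllability}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $(y^0,z^0,p^0)$ and $(y^1,z^1,p^1)$ be given by Proposition~\ref{null} for the initial
states $y_0$ and $-y_T$. The equations in \eqref{inviscid} are invariant under the change
$(y,z,p)(t)\mapsto(-y,-z,p)(T-t)$. Set
\[
(y,z,p)(t):=(y^0,z^0,p^0)(t)+(-y^1,-z^1,p^1)(T-t).
\]
The two terms are supported in $[0,T/3]$ and $[2T/3,T]$ respectively. So their sum solves
\eqref{inviscid}, with its boundary values as controls. It goes from $y_0$ to $y_T$ and
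satisfies the required bounds.
\end{proof}

\section{Global controllability of the viscous Burgers-$\alpha$ system}\label{sec:viscous}

\subsection{Uniform approximate controllability}

The bound on $Fu$ in Proposition~\ref{existence} does not depend on $\lambda$. A large
$\lambda$ therefore dominates the nonlinear term:

\begin{prop}\label{barrier}
Let $M:=\|y_0\|_\infty$, $t_0>0$ and $\lambda\in C^\infty([0,t_0])$. Let $u$ be given by
Proposition~\ref{existence} on $(0,t_0)$ with $a=y_0$, $v=0$ and $m=M$. Then
\[
\|u(t_0,\cdot)\|_\infty\le M\exp\Big(L+(1+M)t_0-\int_0^{t_0}\lambda\Big).
\]
\end{prop}

\begin{proof}
The function $\phi(t,x):=M\exp\big(x+(1+M)t-\int_0^t\lambda\big)$ satisfies
$\phi(0,\cdot)\ge M$ and
\[
\phi_t-\phi_{xx}+(\lambda+Fu)\phi_x=(M+Fu)\phi\ge0.
\]
Hence $|u|\le\phi$ by Proposition~\ref{classical}(c).
\end{proof}

\subsection{Uniform control of small states}

In this subsection $I=(s,s+\tau)$ with $0<\tau\le1$, and all constants depend only on $L$.

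\begin{lem}\label{heat}
There is $B>0$ such that, for every $a\in L^\infty(0,L)$, one can find $v\in C^1_c(I)$
with $\|v\|_{C^1}\le e^{B/\tau^2}\|a\|_\infty$ for which the solution $h$ to \eqref{linear}
with $b=0$ vanishes at time $s+\tau$.
\end{lem}

\begin{proof}
We may assume that $s=0$ and $\|a\|_\infty=1$. Then $a=\sum_{n\ge1}a_n\sin\mu_nx$ with
$|a_n|\le2$. Expanding the sines, we write the uncontrolled solution for $t>0$ as
\begin{equation}\label{free}
\sum_{n\ge1}a_ne^{-\mu_n^2t}\sin\mu_nx=\sum_{j\ge0}g^{(j)}(t)\frac{x^{2j+1}}{(2j+1)!},
\qquad g(t):=\sum_{n\ge1}a_n\mu_ne^{-\mu_n^2t}.
\end{equation}
The rearrangement is allowed because $\sum_ne^{-\mu_n^2t}\sinh(\mu_nL)<\infty$. We now
cut off $g$ and set
\[
\psi(t):=\chi(t/\tau)g(t),\qquad h(t,x):=\sum_{j\ge0}\psi^{(j)}(t)\frac{x^{2j+1}}{(2j+1)!},
\qquad v:=h(\cdot,L).
\]
From $\mu^{2j}\le j!\,(2/t)^je^{\mu^2t/2}$ and
$\sum_n\mu_ne^{-\mu_n^2t/2}\le Ct^{-1/2}\sum_ne^{-\mu_n^2t/4}\le C/t$, we get
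$|g^{(j)}(t)|\le(C/t)^{j+1}j!$. Leibniz's rule and \eqref{gevrey} then give
\[
|\psi^{(j)}(t)|\le(C/\tau)^{j+1}j!^{3/2}\qquad\mbox{for }t\in[\tau/4,\tau].
\]
The terms of the series for $h$, $h_x$, $h_{xx}$ and $h_t$ have the form
$\psi^{(j)}(t)x^d/d!$ with $d\ge0$ and $|d-2j|\le1$, so that $d!\ge2^{-j}j!^2$. On
$[\tau/4,\tau]\times[0,L]$, each of these series is therefore dominated, for some
$q=C/\tau$, by
\[
\sum_{j\ge0}\frac{q^{j+1}}{\sqrt{j!}}
\le q\Big(\sum_{j\ge0}2^{-j}\Big)^{1/2}\Big(\sum_{j\ge0}\frac{(2q^2)^j}{j!}\Big)^{1/2}
=\sqrt2\,q\,e^{q^2}\le e^{2q^2}.
\]
We may thus differentiate term by term there, and $h_t=h_{xx}$. For $t\le\tau/3$, $h$ is
the uncontrolled solution \eqref{free}, and for $t\ge2\tau/3$ it is zero. Hence $h$ solves
\eqref{linear} with $b=0$, the control $v$ is supported in $[\tau/3,2\tau/3]$, and
$\|v\|_{C^1}\le e^{2q^2}$.
\end{proof}

Next we apply the same control to the nonlinear equation:

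\begin{prop}\label{step}
There is $C_0\ge1$ such that the following holds for every $\alpha>0$, with
$\varepsilon(\tau):=C_0^{-1}e^{-9B/\tau^2}$. If $\|a\|_\infty\le\varepsilon(\tau)$, there are
$v\in C^1_c(I)$ and a solution $u$ to \eqref{nonlinear} with $\lambda=0$ such that
\[
\|v\|_{C^1}\le e^{-8B/\tau^2},\qquad|u|\le1,\qquad
\|u(s+\tau,\cdot)\|_\infty\le\varepsilon(3\tau/4).
\]
\end{prop}

\begin{proof}
Take $v$ and $h$ from Lemma~\ref{heat} and set $m:=e^{B/\tau^2}\|a\|_\infty$. Then
$\|a\|_\infty\le m$, $\|v\|_{C^1}\le m$ and $m\le C_0^{-1}e^{-8B/\tau^2}\le1$.
Proposition~\ref{existence} gives a solution with $|u|\le m$ and $|Fu|\le m$. Since $\tau$
and $|Fu|$ are at most $1$, Proposition~\ref{classical}(a) yields
$\|u_x\|_{L^2(Q)}\le C_1m$, with $C_1=C_1(L)$.

The difference $r:=u-h$ has zero initial and boundary data, and
$r_t-r_{xx}=-(Fu)u_x$. Choose $C_0:=\max\{1,\sqrt L\,C_1\}$. As $h(s+\tau,\cdot)=0$,
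Proposition~\ref{classical}(d) gives
\[
\|u(s+\tau,\cdot)\|_\infty\le C_0m^2\le C_0^{-1}e^{-16B/\tau^2}=\varepsilon(3\tau/4).
\qedhere
\]
\end{proof}

\subsection{Global exact controllability}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Set $M:=\|y_0\|_\infty$ and
\[
t_0=\tau_0:=\min\{1,T/6\},\qquad\tau_k:=(3/4)^k\tau_0,\qquad t_{k+1}:=t_k+\tau_k.
\]
The $t_k$ increase to $t_\infty:=5\tau_0<T$. Choose $\lambda\in C^\infty([0,T])$ with
\[
\lambda(0)=0,\qquad\lambda=0\mbox{ on }[t_0,t_\infty],\qquad\lambda=N\mbox{ near }T,
\]
and with $\int_0^{t_0}\lambda$ so large that the bound in Proposition~\ref{barrier} is at
most $\varepsilon(\tau_0)$. None of these choices involves $\alpha$.

\medskip
\noindent{\bf Step 1: Construction.} On $[0,t_0]$, take $v=0$ and $u$ as in
Proposition~\ref{barrier}. Then apply Proposition~\ref{step} successively on the intervals
$(t_k,t_{k+1})$, with $a=u(t_k,\cdot)$. By induction,
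\[
\|u(t_k,\cdot)\|_\infty\le\varepsilon(\tau_k),\qquad
\|v\|_{C^1([t_k,t_{k+1}])}\le e^{-8B/\tau_k^2}\qquad\forall k\ge0.
\]
On $[t_\infty,T]$, set $u=0$ and $v=0$. The function $v$ vanishes near each $t_k$, and both
$v$ and $v'$ tend to $0$ at $t_\infty$. Hence $v\in C^1([0,T])$ and $\|v\|_{C^1}\le1$. Also,
$|u|$ and $|Fu|$ are at most $\max\{M,1\}$.

\medskip
\noindent{\bf Step 2: Regularity.} Let $\bar u$ solve the linear problem \eqref{linear} on
the whole of $(0,T)$, with this $v$, with $a=y_0$ and with the bounded coefficient
$b:=\lambda+Fu$. Uniqueness on the successive intervals shows that $\bar u=u$ on
$[0,t_\infty)$. By continuity in $L^2$, $\bar u(t_\infty,\cdot)=\lim_ku(t_k,\cdot)=0$, and so
$\bar u=0$ afterwards. Thus $u=\bar u$ solves \eqref{nonlinear} on $(0,T)$.

Since $\|b\|_\infty\le\|\lambda\|_\infty+\max\{M,1\}$, Proposition~\ref{classical}(a) bounds
$u$ in $L^2(H^1)$ independently of $\alpha$. If $y_0\in H^1_0(0,L)$,
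Proposition~\ref{classical}(b) does the same in $L^2(H^2)\cap H^1(L^2)$. By \eqref{FJ} we have
$Fu=\ell_v+J(u-\ell_v)$, so $Fu$ is uniformly bounded in the same spaces.

\medskip
\noindent{\bf Step 3: Conclusion.} The functions
\[
y:=\lambda+u,\qquad z:=\lambda+Fu,\qquad p:=\lambda',\qquad v_l:=\lambda,\qquad
v_r:=\lambda+v
\]
satisfy \eqref{viscous} and all the stated bounds, and $y=z=N$ for $t$ near $T$.
\end{proof}

\section{Additional comments and questions}\label{sec:comments}

\subsection{Other viscosities and the case $\alpha=0$}

If $(y,z)$ solves \eqref{viscous} on $(0,\gamma T)$, then $\gamma\,(y,z)(\gamma t,x)$ solves
the system with viscosity $\gamma$ and force $\gamma^2p(\gamma t)$ on $(0,T)$. So
Theorem~\ref{thm2} holds for every viscosity $\gamma>0$. Sections~\ref{sec:exist}
and~\ref{sec:viscous} also apply without change when $F$ and $J$ are the identity, that is,
to the classical viscous Burgers equation.

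\subsection{The number of controls}

The controls built for Theorem~\ref{thm2} satisfy $v_l(t)=\int_0^tp$, so only two scalar
functions are chosen freely. This does not settle the question raised in \cite{AFS} of
removing one control, as Marbach \cite{Marbach} did for $\alpha=0$ by holding one boundary
value at zero. Our barrier needs both boundary values to follow $\lambda$ on $(0,t_0)$.

\end{document}
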